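\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newenvironment{qth}[1]{\par\medskip\noindent{\bf Theorem #1:} \it}{\par\medskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}{Conjecture}
\def\Cox{\hfill\Box}
\def\ee{\epsilon}
\def\E{{\bf E}}
\def\P{{\bf P}}
\def\B{{\cal B}}
\def\0{\hat{0}}
\def\1{\hat{1}}

\begin{document}

\begin{center}
{\large\bf SPATIAL MONOTONICITY IN RICHARDSON'S MODEL:\\
FALSE ON BUNKBED GRAPHS, TRUE ON LARGE CUBES}\\
\vspace{1ex}
[Short title: MONOTONICITY IN RICHARDSON'S MODEL]\\
\vspace{1ex}
{\em AMS subject classifications\/}: Primary 60K35; secondary 60C05.
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf ABSTRACT:} In Richardson's model an infection crosses each edge of a graph at rate $1$. Fill and Pemantle (1993) suspected that on the $n$-cube the infection time of a vertex increases stochastically with its distance from the source. They conjectured more generally that on any product $G\times\{0,1\}$, an infection started at $(x,0)$ reaches $(y,0)$ stochastically sooner than it reaches $(y,1)$.

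The general conjecture is shown to be false. It fails even for expectations, and for a planar bipartite graph $G$. The statement about the $n$-cube is shown to be true for all sufficiently large $n$, simultaneously for all distances and all times.

\section{Introduction and notation}

An infection that passes from neighbor to neighbor ought to reach nearby sites sooner than distant ones. In a single realization it need not, so the assertion has to be about distributions. In that form it is hard to prove, because a fast path to the farther site may miss the nearer one. Hammersley and Welsh (1965) conjectured that mean first-passage times increase along an axis of the square lattice. Van den Berg (1983) disproved a version with restricted paths, Alm and Wierman (1999) proved a version for the half-plane, and Gou\'er\'e (2014) proved the conjecture for passage times of narrow range.

Richardson's model is a natural test case, since it is Markovian. Each infected vertex infects each healthy neighbor at rate $1$, and no vertex recovers. Equivalently, the edges carry independent exponential passage times of mean $1$, and a vertex is infected at its first-passage time from the source. In their study of covering times, Fill and Pemantle (1993, Section 6.1) raised two questions.
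\begin{itemize}
\item[(1)] On the $n$-cube, is the infection time of a vertex stochastically increasing in its distance from the source?
\item[(2)] Let $G\times\{0,1\}$ consist of two copies, or {\em layers}, of a graph $G$, with a vertical edge joining $(v,0)$ to $(v,1)$ for every $v$. Start the infection at $(x,0)$. Is the infection time $T(y,0)$ always stochastically smaller than $T(y,1)$?
\end{itemize}
They expected both answers to be yes. The second is their Conjecture~1, and it would imply the first. We show that the answer to (2) is no, and that the answer to (1) is nevertheless yes for large $n$.

Question (2) is the first-passage counterpart of Kasteleyn's bunkbed conjecture for percolation. That conjecture holds for outerplanar graphs (Linusson, 2011), but it was disproved by Gladkov, Pak and Zimin (2025), who built on a hypergraph example of Hollom (2025). Przyby\l owski (2025) disproved a version for acyclic directed graphs. These examples do not carry over to Richardson's model. Every passage time in this model has a log-concave survival function (Lemma~\ref{convex}), so no subgraph can imitate an edge that is either open or closed. We do borrow from Hollom the pattern of three crossing points visited in a zigzag order.

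As for question (1), Martinsson (2018) showed that the time $T_k$ to reach a given vertex at distance $k$ is within $o(1)$ of an explicit increasing function $\theta_k$. For the opposite corner the error has order exactly $1/n$ (Martinsson, 2016). When $k$ is of order $n$, the gap $\theta_{k+1}-\theta_k$ also has order $1/n$. These results therefore do not order even the means of $T_k$ and $T_{k+1}$, whereas stochastic domination requires a comparison arbitrarily far into both tails.

We use the following notation. The $n$-cube is $\B_n=\{0,1\}^n$, with zero element $\0$, unit vectors $e_i$, and addition mod $2$. A vertex $z$ is also regarded as a set of coordinates, of size $|z|$. For sets of vertices $S$ and $S'$, let $T(S,S')$ be the first-passage time between them, and put
$$\Lambda(S,S';t)=-\ln\P(T(S,S')>t).$$
When $S$ and $S'$ are single vertices of $\B_n$ at distance $k$, we write $T_k$ and $\Lambda_k(t)$. The letters $c$ and $C$ denote positive constants that may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$.

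Here is the plan of the paper. Section~2 collects general bounds on $\Lambda$ and some facts about a conditioned random walk. Section~3, which is independent of the other sections, settles question (2).
\begin{qth}{3.2}
There is a finite, simple, connected, planar, bipartite graph $G$, with vertices $x$ and $y$, such that Richardson's model on $G\times\{0,1\}$ started at $(x,0)$ has $\E\,T(y,0)>\E\,T(y,1)$. In particular, Conjecture~1 of Fill and Pemantle is false.
\end{qth}
Section~4 estimates $\Lambda$ on the cube to within a fixed percentage, uniformly in the distance. Section~5 combines this with an analysis of the upper tail to answer question (1) for large cubes.
\begin{qth}{5.2}
There is an $n_0$ such that for all $n\ge n_0$, all $0\le k<n$ and all $t>0$,
$$\P(T_{k+1}\le t)<\P(T_k\le t).$$
\end{qth}
The proof gives no explicit $n_0$, and question (1) remains open for the finitely many smaller cubes.

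\section{Preliminaries: hazard bounds and the conditioned walk}

\subsection{Hazard bounds}

Let $S$ and $S'$ be disjoint nonempty sets of vertices in a finite connected graph. A {\em route\/} is a self-avoiding path $\gamma=(\gamma_0,\ldots,\gamma_N)$ from $S$ to $S'$ with no interior vertex in $S\cup S'$. Let $t_i$ be the passage time along $\gamma$ up to $\gamma_i$.

A {\em window\/} is a pair $(i,j)\ne(0,N)$ with $0\le i<j\le N$. A {\em shortcut\/} for this window is a path from $\gamma_i$ to $\gamma_j$ that uses no edge of $\gamma$ and has passage time less than $t_j-t_i$. When $i=0$ a shortcut may start anywhere in $S$, and when $j=N$ it may end anywhere in $S'$.

The first lemma is an application of Pr\'ekopa's (1973) theorem that marginals of log-concave functions are log-concave. The lower bound in the second is a variant of Martinsson's (2016) bound on ``uncontested particles.''

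\begin{lem}\label{convex}
$\Lambda(S,S';t)$ is convex in $t$.
\end{lem}

\begin{lem}\label{hazard}
With sums over all routes, and with $p$ the largest term of the sum on the right,
$$\sum_\gamma\P(t_N\le t,\ \gamma\mbox{\rm\ has no shortcut})\ \le\ \Lambda(S,S';t)\ \le\ \frac1{1-p}\sum_\gamma\P(t_N\le t).$$
\end{lem}

\noindent{\bf Proof} of Lemma~\ref{convex}: The time $T=T(S,S')$ is a minimum of linear functions of the vector $\omega$ of passage times. Hence $\{(\omega,t):T(\omega)>t\}$ is convex. The density of $\omega$ is log-concave, so $\P(T>t)$ is log-concave. $\Cox$

\medskip
\noindent{\bf Proof} of Lemma~\ref{hazard}: Harris's (1960) inequality says that increasing events of independent variables are positively correlated. It gives $\P(T>t)\ge\prod_\gamma\P(t_N>t)$, and the upper bound follows.

For the lower bound, condition on the passage times along a route $\gamma$, with $t_N=u$. Suppose that $\gamma$ has no shortcut, and that no path from $S$ to $S'$ avoiding its edges is faster than $u$. Then $\gamma$ is optimal, as one sees by cutting any other route at its visits to interior vertices of $\gamma$. Both conditions are increasing in the remaining passage times, and the second has probability at least $\P(T>u)$.

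Let $g(t)$ be the sum on the left. The optimal route is almost surely unique, so Harris's inequality shows that the density of $T$ at $u$ is at least $\P(T>u)g'(u)$. That is, $\Lambda'\ge g'$. $\Cox$

\subsection{The conditioned walk}

The sum of $t^N/N!$ over all walks in $\B_n$ between two vertices at distance $k$, where $N$ is the length of the walk, is
$$m(k,t)=(\sinh t)^k(\cosh t)^{n-k}=(\tanh t)^{k-\kappa(t)},\qquad\kappa(t)=\frac{n\ln\cosh t}{\ln\coth t}.$$
This is the mean of Durrett's branching translation process (Fill and Pemantle, 1993, Section 5), and it bounds $\P(T_k\le t)$. Write $m(z,t)$ for $m(|z|,t)$. By Lemma~\ref{hazard},
\begin{equation}\label{crude}
\Lambda(S,S';t)\le2\sum_{x\in S,\,x'\in S'}m(x+x',t)\quad\mbox{if $t\le1$ and dist$(S,S')\ge2$.}
\end{equation}
For real $k>0$ define $\theta_k$ by $\kappa(\theta_k)=k$. Thus $m(k,\theta_k)=1$ and $\theta_n=\ln(1+\sqrt2)$. Put
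$$\lambda=\frac{\partial}{\partial t}\ln m(k,t)=k\coth t+(n-k)\tanh t,\qquad\ell=t\lambda.$$
For $0\le w\le t\le1$ we have
\begin{equation}\label{basic}
\ell\asymp k+nt^2,\qquad\kappa(t)\le2nt^2,\qquad m(k,t-w)\le e^{-c\lambda w}m(k,t).
\end{equation}

Following Martinsson (2018), define the {\em bridge\/} from $x$ to $x'$ by flipping the coordinates at the points of independent rate $1$ Poisson processes on $[0,t]$, and conditioning on arrival at $x'$. The coordinates remain independent. The bridge follows a given walk of length $N$ with probability proportional to $t^N/N!$, and its step times $t_1<\cdots<t_N$ are uniform order statistics. The cumulative passage times along a route have density $e^{-t_N}$. So for any nonnegative function $F$ of a route and its times,
\begin{equation}\label{bridge}
\sum_{\gamma:\,x\to x'}\E[F;\ t_N\le t]=m(x+x',t)\,\E_{\rm bridge}[e^{-t_N}F;\ \mbox{the bridge is a route}].
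\end{equation}

Let $y=x+x'$ and $k=|y|\ge1$. By the Mecke formula for Poisson processes, steps in direction $i$ occur at mean rate $m(y+e_i,t)/m(y,t)$. This rate is $\coth t$ for {\em inward\/} steps ($i\in y$) and $\tanh t$ for {\em outward\/} steps. Given such a step at a specified time, the other steps form a bridge with displacement $y+e_i$. Thus steps occur at total rate $\lambda$, and $\E N=\ell$. Pairs of steps have total density at most $\lambda^2+n\le C\lambda^2$, of which $n$ comes from pairs in the same direction.

A {\em backtrack\/} is a pair of consecutive steps in the same direction. Let
$$\alpha(k,t)=e^{-t}\,\P(\mbox{the bridge has no backtrack}).$$

\begin{lem}\label{displace}
The ratio $\kappa(t)/\sinh2t$ is increasing. If $X$ is the displacement of the bridge over a time interval of length $w$, and $s=t-w$ with $t\le1$, then
$$\E|X|-\kappa(w)\ge c\,nws+(k-\kappa(t))\frac{\sinh2w}{\sinh2t},\qquad{\rm Var}\,|X|\le C\lambda ws/t.$$
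\end{lem}

In particular $\kappa(t)/t$ is increasing, so
\begin{equation}\label{thetas}
\theta_{k'}\mbox{ lies between }\theta_k\mbox{ and }\theta_k\,k'/k.
\end{equation}

\begin{lem}\label{back}
As $\ell\to\infty$ with $t\le1$, we have $\alpha(k,t)\ge c$ and $\alpha(k+1,t)-\alpha(k,t)\to0$.
\end{lem}

\noindent{\bf Proof} of Lemma~\ref{displace}: With $v=\tanh^2t$,
$$\frac{\kappa(t)}{\sinh2t}=\frac n2\cdot\frac{-\ln(1-v)}{v}\cdot\frac{1-v}{-\ln v}\cdot\sqrt v,$$
and each factor is nondecreasing in $v$.

An inward coordinate belongs to $X$ with probability $\sinh w\cosh s/\sinh t$, and an outward one with probability $\sinh w\sinh s/\cosh t$. This gives the variance bound. The two probabilities differ by $\sinh2w/\sinh2t$, so
$$\E|X|=n\,\frac{\sinh w\sinh s}{\cosh t}+k\,\frac{\sinh2w}{\sinh2t}.$$
Now use $\kappa(w)\le\kappa(t)\sinh2w/\sinh2t$. $\Cox$

\medskip
\noindent{\bf Proof} of Lemma~\ref{back}: Erasing backtracks reduces any walk to a unique walk without them. By lifting to the $n$-regular tree, a reduced walk of length $a$ comes from at most $\binom{a+2r}{r}n^r$ walks of length $a+2r$. The total weight of the walks that reduce to it is therefore at most
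$$\sum_{r\ge0}\frac{t^{a+2r}n^r}{r!\,(a+r)!}\le\frac{t^a}{a!}\min\{e^{nt^2/a},\ e^{2t\sqrt n}\}.$$
By (\ref{basic}), $\E\,2^{-N}=m(k,t/2)/m(k,t)\le e^{-c\ell}$. So $\P(N<c_0\ell)\le e^{-c\ell}$ for a small constant $c_0$. Since $t\sqrt n\le C\sqrt\ell$, the reduced walks with $a<c_0\ell$ account for $o(m(k,t))$ of the total weight. For the others $e^{nt^2/a}\le C$. Hence $\alpha\ge c$.

Next let $j\notin y$. The bridges with displacements $y$ and $y+e_j$ have the same law $\xi$ in the other $n-1$ coordinates. In both, the steps in direction $j$ are tight in number and occur at uniform times independent of $\xi$. The expected number of backtracks of $\xi$ is at most $nt\int_0^te^{-c\lambda w}dw\le C$, and the longest gap between steps of $\xi$ is $o(t)$ in probability. So, with probability tending to $1$, no $j$-step falls inside a backtrack of $\xi$ and no two $j$-steps are consecutive. On this event the bridge has a backtrack if and only if $\xi$ does. $\Cox$

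\section{The conjecture for product graphs is false}

\subsection{An oriented network}

Call $W$ {\em Rayleigh\/} with parameter $\beta$ if $\P(W>s)=e^{-\beta s^2/2}$ for $s\ge0$. A {\em network\/} is a finite graph whose edges carry a weight in each of two layers $\sigma=0,1$. Certain vertices are designated {\em posts}. A path may change layers at no cost at a post, and nowhere else.

Let $U_\sigma,V_\sigma,U'_\sigma,V'_\sigma$ be eight independent Rayleigh variables with parameter $1$, and let $a$ be a real number. Consider the network on the vertices
\begin{equation}\label{order}
x,\ p,\ u,\ v,\ q,\ v',\ u',\ p',\ y
\end{equation}
with posts $p,q,p'$, and with the following oriented edges and weights in layer $\sigma$:
$$\begin{array}{lllll}
x\to p:\ 0,&p\to u:\ U_\sigma,&u\to v:\ 0,&x\to v:\ 0,&v\to q:\ V_\sigma,\\[0.5ex]
q\to v':\ V'_\sigma,&v'\to y:\ 0,&v'\to u':\ 0,&u'\to p':\ U'_\sigma,&p'\to y:\ 0,\\[0.5ex]
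u\to u':\ a.
\end{array}$$
Let $L_\tau$ be the least weight of an oriented path from $(x,0)$ to $(y,\tau)$.

\begin{lem}\label{network}
For some real $a$, $\E L_0>\E L_1$.
\end{lem}

\noindent{\b f Proof:} The least weight of a path from $(x,0)$ to $q$ is $\min(V_0,\,U_1+V_1)$. From $q$ to $(y,\tau)$ it is $\min(V'_\tau,\,U'_{1-\tau}+V'_{1-\tau})$. The best path avoiding $q$ has weight $a+\min_\sigma(U_\sigma+U'_\sigma)$. Interchanging the layers of the primed variables when $\tau=1$, we see that $L_\tau$ has the law of $\min(Q,\,a+D_\tau)$, where
\begin{gather*}
Q=\min(V_0,\,U_1+V_1)+\min(V'_0,\,U'_1+V'_1),\\
D_0=\min(U_1+U'_1,\,U_0+U'_0),\qquad D_1=\min(U_1+U'_0,\,U_0+U'_1).
\end{gather*}
Since $\E D_0=\E D_1$,
$$\E L_0-\E L_1=\E(a+D_1-Q)^+-\E(a+D_0-Q)^+.$$
Multiply by $e^{-a}$ and integrate over all real $a$, using $\int e^{-a}(a+z)^+da=e^z$. With $g(r)=\E\exp\{-\min(V_0,\,r+V_1)\}$, the result is
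$$\E\big[e^{-Q}(e^{D_1}-e^{D_0})\big]=\E\big[g(U_1)g(U'_1)(e^{D_1}-e^{D_0})\big].$$
Interchanging $U_0$ with $U_1$, or $U'_0$ with $U'_1$, interchanges $D_0$ with $D_1$. Therefore
$$\int e^{-a}(\E L_0-\E L_1)\,da=\frac14\,\E\Big[\big(g(U_1)-g(U_0)\big)\big(g(U'_1)-g(U'_0)\big)\big(e^{D_1}-e^{D_0}\big)\Big].$$
The quantity in square brackets is unchanged by both interchanges, so to find its sign we may assume $U_1<U_0$ and $U'_1<U'_0$. Then $D_0=U_1+U'_1<D_1$, and $g$ is strictly decreasing, so all three factors are positive. The integral is therefore positive, and so is its integrand for some $a$. $\Cox$

\subsection{From the network to a graph}

\begin{thm}\label{false}
There is a finite, simple, connected, planar, bipartite graph $G$, with vertices $x$ and $y$, such that Richardson's model on $G\times\{0,1\}$ started at $(x,0)$ has $\E\,T(y,0)>\E\,T(y,1)$. In particular, Conjecture~1 of Fill and Pemantle is false.
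\end{thm}

\noindent{\bf Proof:} Fix $a$ as in Lemma~\ref{network}. We modify the network three times, preserving the strict inequality between the means.

First remove the orientations. Give the vertices heights $0,\ldots,8$ in the order (\ref{order}), so that every edge points upward. To each weight add $H$ times the height difference of the edge, and allow travel in both directions. A path from $x$ to $y$ then gains $8H$, plus $2H$ times its total descent. So the least weight of a self-avoiding path to $(y,\tau)$, minus $8H$, increases to $L_\tau$ as $H\to\infty$, and is at least $-2|a|$. By monotone convergence the inequality holds for some $H>|a|$.

Each weight is now a positive constant, plus possibly a Rayleigh variable. Replace each constant by a sum of $h$ independent, identically distributed Rayleigh variables with the same total mean, independently in the two layers. These sums converge in $L^1$ to the constants as $h\to\infty$, so the inequality survives for large $h$. After subdividing edges we have an unoriented network $G_0$ whose weights are independent, the two weights of edge $e$ being Rayleigh with a common parameter $\beta_e$. Write $F_\tau$ for the passage time in $G_0$ from $(x,0)$ to $(y,\tau)$, regarded as a function of the weights.

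Finally, form $G$ from $G_0$ by replacing each edge $e$ with $\lceil\beta_eN^2\rceil$ paths of length two, and by attaching $N^4$ leaves to each post. Give $G\times\{0,1\}$ its exponential passage times. Let $W_{e,\sigma}$ be $N$ times the least passage time of the paths that replace $e$ in layer $\sigma$. These variables are independent, and
$$\P(W_{e,\sigma}>s)=\big[(1+s/N)e^{-s/N}\big]^{\lceil\beta_eN^2\rceil}\to e^{-\beta_es^2/2}\qquad(N\to\infty).$$
The probability on the left is at most $[(1+s)e^{-s}]^{\beta_e}$. Hence $F_\tau(W)$ converges, in distribution and in mean, to the passage time in $G_0$.

At a post, the layers are joined through the leaves by $N^4$ edge-disjoint paths of length three. The fastest takes mean time $O(N^{-4/3})$. Consequently
$$N\,\E\,T(y,\tau)\le\E F_\tau(W)+O(N^{-1/3}).$$

For the reverse bound, fix $K$. A self-avoiding path that changes layers other than at a leaf contains either a vertical edge at a vertex of $G_0$, or a path of length three whose middle edge is vertical at the midpoint of a replacing path. There are $O(1)$ edges of the first kind and $O(N^2)$ paths of the second. The probability that any of them has passage time at most $K/N$ is thus $O(K/N+K^3/N)$. Off this event, $N\,T(y,\tau)\ge\min(K,F_\tau(W))$.

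Letting $N\to\infty$ and then $K\to\infty$ shows that $N\,\E\,T(y,\tau)$ converges to the mean passage time in $G_0$. So the inequality holds for large $N$.

The original network is the cycle $x,p,u,u',p',y,v',q,v$ with the noncrossing chords $uv$ and $u'v'$, so $G$ is planar. It is bipartite, with the vertices of $G_0$ forming one class. $\Cox$

\section{Routes without shortcuts on the $n$-cube}

Flipping one more coordinate multiplies $m$ by $\tanh t$, which is only about $0.71$ at $t=\theta_n$. To exploit this factor we need bounds on $\Lambda$ that agree more closely than that. The next proposition provides them whenever no single source or target is too likely to be connected.

For disjoint nonempty $S,S'\subseteq\B_n$, let $I$ be the set of coordinates that are nonconstant on $S$ or nonconstant on $S'$. Call the pair {\em $D$-regular\/} at time $t$ if each set has diameter at most $D$ and at most $D/t$ points, and any $x\in S$ and $x'\in S'$ differ in at most $D$ coordinates of $I$. Then $|I|\le2D^2/t$. Let $\zeta$ be the largest row or column sum of the matrix $(m(x+x',t))_{x\in S,\,x'\in S'}$, and put
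$$M=\sum_{x,x'}\alpha(|x+x'|,t)\,m(x+x',t).$$

\begin{pr}\label{main}
There is an absolute constant $\eta\in(0,1/2)$, and for each $D$ a constant $\ell_0(D)$, with the following property. Suppose that $t\le1$, that $(S,S')$ is $D$-regular, that $t\zeta\le\eta$, and that $\ell\ge\ell_0(D)$ for all pairs $x,x'$. Then $\Lambda(S,S';t)\ge0.9\,M$.
\end{pr}

\noindent{\bf Proof:} In this proof $o(1)$ refers to $\ell\to\infty$ with $D$ and $\eta$ fixed, and only constants marked $C_D$ depend on $D$. Fix $x\in S$ and $x'\in S'$ at distance $k$, and consider the bridge between them. Write $m(k,t)=(\tanh t)^\Delta$ and $\zeta=(\tanh t)^a$. Since $m(k,t)\le\zeta\le\coth t$, regularity gives
\begin{equation}\label{adelta}
-1\le a\le\Delta\le a+C_D.
\end{equation}

For a window $(i,j)$ put $w=t_j-t_i$, $s=t-w$ and $X=\gamma_i+\gamma_j$. Define
$$P_{ij}=\left\{\begin{array}{ll}
\sum_{z\in S}m(z+\gamma_j,w)&\mbox{if }i=0,\\[0.5ex]
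\sum_{z\in S'}m(\gamma_i+z,w)&\mbox{if }j=N,\\[0.5ex]
m(X,w)&\mbox{otherwise,}
\end{array}\right.$$
but subtract $w$ when $j=i+1$, since a shortcut cannot use the edge of $\gamma$. For a route, $P_{ij}$ bounds the conditional probability of a shortcut for this window. By Lemma~\ref{hazard}, identity (\ref{bridge}) and the bound $\alpha\ge c$, it suffices to prove
\begin{equation}\label{goal}
\P(\mbox{no backtrack, but not a route})+\E\Big[\min\Big(1,\sum P_{ij}\Big);\ \mbox{route}\Big]\le\psi(\eta)+o(1),
\end{equation}
where $\psi(\eta)\to0$ as $\eta\to0$ and $\psi$ does not depend on $D$.

Let $w_0=t/\sqrt\ell$, so that $nw_0^2\le C$ and $\lambda w_0^2\le1$. Call a window {\em short\/} if $w\le w_0$, {\em long\/} if $s\le w_0$, and {\em intermediate\/} otherwise. Steps in the directions of $I$ occur at rate at most $C_D/t$. So we may work on the event, of probability $1-o(1)$, that no such step occurs in $[0,w_0]\cup[t-2w_0,t]$ and that $t_N\ge t-w_0$.

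If the bridge is not a route, then some window has $X=0$, or $i=0$ and $\gamma_j\in S$, or $j=N$ and $\gamma_i\in S'$. In each case $P_{ij}\ge1$. For intermediate and long windows it is thus enough to bound $\E\sum\min(1,P_{ij})$. On our event, a short window can be responsible only by having $X=0$.

\medskip
{\em Short windows.} A window starts at time $0$ or at a step. By the Mecke formula, the expected number of windows with displacement $z$ and duration in $dw$ is at most
$$(1+\ell)\,\frac{\partial m(z,w)}{\partial w}\,\max_{y'}\frac{m(y'+z,t-w)}{m(y',t)}\,dw,$$
where $y'$ is $x+x'$ or one of its neighbors. More precisely, the count is a mixture over $y'$ with total weight $1+\ell$, so we may fix $y'$ before summing over $z$. For $w\le w_0$ the last ratio is at most $e^{-c\lambda w}\prod_{i\in z}\nu_i$, where each $\nu_i$ is $\coth(t-w)$ or $\tanh(t-w)$ and $\sum_i\nu_i\le C\lambda$.

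For $z=\0$ we have $\partial m/\partial w=nw+O(n^2w^3)$, and the term $nw$ counts the backtracks. The expected number of other short loops is therefore at most $C\ell n^2/\lambda^4\le C/\ell$.

For $|z|=1$ we have $m\,\partial m/\partial w=w+O(nw^3)$, and the term $w$ is exactly the one subtracted from $P_{ij}$. For $|z|=h\ge2$ we have $m\,\partial m/\partial w\le Chw^{2h-1}$. The sum of $\prod_{i\in z}\nu_i$ over $|z|=h$ is at most $(C\lambda)^h/h!$. So the terms $m(X,w)-w{\bf1}_{\{j=i+1\}}$ with $X\ne0$ contribute at most
$$C\ell\int_0^{w_0}\lambda(n+\lambda)w^3e^{-c\lambda w}dw\le\frac{Ct(n+\lambda)}{\lambda^2}\le\frac C\lambda=o(1).$$

The remaining terms come from the other points of $S$ and $S'$. If $i=0$, then $\gamma_j$ agrees with $x$ on $I$, so every other point of $S$ is farther from $\gamma_j$ than $x$ is. When $X\ne0$, these points contribute at most $(D/t)\,w_0\,m(X,w)\le CDw_0^2/t$. The case $j=N$ is the same. The expected number of such windows is $O(\lambda w_0)$, for a total of $O(D/\sqrt\ell)$.

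\medskip
{\em A deviation bound.} Condition on the times and directions of steps $i$ and $j$, or of step $j$ alone if $i=0$. The other steps form a bridge whose distance is within $2$ of $k$, and $|X|$ is a sum of independent indicators. Put $V=\lambda ws/t$ and $\rho=\sinh2w/\sinh2t$. Lemma~\ref{displace} and (\ref{basic}) give ${\rm Var}\,|X|\le CV$ and
\begin{equation}\label{mean}
\E|X|-\kappa(w)\ge c\,nws+\Delta\rho-3,\qquad V\le C\big(nws+(\Delta+1)ws/t^2\big).
\end{equation}
Suppose $Z$ is $|X|$ minus a constant, and $\E Z\ge L-C_1$ for some $L\ge cV$. Bernstein's inequality gives $\P(Z\le L/2-C_1)\le e^{-cL}$, and hence
\begin{equation}\label{bern}
\E\min\big(1,(\tanh w)^Z\big)\le C_2e^{-cL},
\end{equation}
where $C_2$ depends only on $C_1$.

\medskip
{\em Intermediate windows.} By regularity, $P_{ij}\le D(\tanh w)^{|X|-\kappa(w)-D-1}$. Since $\rho\ge cw/t$, the exponent has mean at least $cV-C_D$ by (\ref{mean}). Here $V\ge\sqrt\ell/2$, so (\ref{bern}) bounds the total contribution by $C_D\ell^2e^{-c\sqrt\ell}=o(1)$.

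\medskip
{\em Long windows.} If $i=0$, then $\gamma_j$ agrees with $x'$ on $I$. Thus $|z+\gamma_j|-|X|=|z+x'|-k$ for all $z\in S$. The case $j=N$ is similar, and $w/t\to1$. So every long window satisfies
\begin{equation}\label{long}
P_{ij}\le\frac{2\zeta}{m(k,t)}\,m(X,w)\le2(\tanh w)^{|X|-\kappa(w)-(\Delta-a)}.
\end{equation}
Now $1-\rho$ and $ws/t^2$ are $O(\ell^{-1/2})$. By (\ref{adelta}) and (\ref{mean}), for large $\ell$ the last exponent has mean at least
$$c\,nws+a\rho-(\Delta-a)(1-\rho)-3\ \ge\ c(\lambda s+a+1)-C.$$
Long windows have density at most $C(\lambda+\lambda^2s)\,ds$. By (\ref{bern}), those with $s\ge s_1$ contribute at most $Ce^{-c(a+\lambda s_1)}$.

Let $A=(\ln(1/\eta))^{1/3}$, with $\eta$ small. If $a\ge A$, take $s_1=0$, and the contribution is at most $Ce^{-cA}$.

If $a<A$, take $s_1=A/\lambda$. It remains to treat the windows with $s<s_1$. We have $(\tanh t)^{A+1}\le t\zeta\le\eta$, so $\ln\coth t\ge A^2/2$. Therefore $k\le\kappa(t)+A+C_D\le C\ell/A^2$ for large $\ell$. Consider the steps within time $s_1$ of either end of the bridge. The expected number that are inward is at most $CAk/\ell\le C/A$. The expected number of pairs with a common direction is at most $4ns_1^2=o(1)$.

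If there are no such steps or pairs, a window with $s<s_1$ that omits $d\ge1$ steps has $|X|=k+d$. By (\ref{long}) it has $P_{ij}\le2\zeta(\tanh t)^d$. At most $d+1$ windows omit $d$ steps, so these windows contribute at most $Ct\zeta\le C\eta$.

This proves (\ref{goal}) with $\psi(\eta)=C(e^{-cA}+1/A+\eta)$. $\Cox$

\begin{cor}\label{compare}
Under the hypotheses of Proposition~\ref{main}, with $\ell_0(D)$ enlarged if necessary, suppose that $\tanh t\le0.72$ and that coordinate $j$ vanishes on $S\cup S'$. Then
$$\Lambda(S,S'+e_j;t)\le\frac89\,\Lambda(S,S';t).$$
\end{cor}

\noindent{\bf Proof:} Each distance $k=|x+x'|$ satisfies $k\ge\kappa(t)-1$. So $\ell\to\infty$ forces $k\to\infty$ or $t\to0$ along any subsequence, and the quantity $p$ in Lemma~\ref{hazard} tends to $0$. A route has no backtrack, and $t-t_N\to0$ in probability for the bridge. Lemma~\ref{hazard}, (\ref{bridge}) and Lemma~\ref{back} now give
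$$\Lambda(S,S'+e_j;t)\le(1+o(1))(\tanh t)M\le0.8\,M.\eqno\Box$$

\section{Monotonicity on the $n$-cube}

\subsection{The upper tail}

Corollary~\ref{compare} says nothing far into the upper tail, where the likeliest cause of delay is that an endpoint stays isolated. We factor this delay out.

Let $|y|=k$, let $e$ and $e'$ be independent uniformly chosen unit vectors, and put
$$T'_k=T(\{\0,e\},\{y,y+e'\})\le T_k.$$
The first infection from $\0$ takes an exponential time of rate $n$, and by symmetry the same is true from $y$. Let $\Phi(v)=(1+v)e^{-v}$ for $v\ge0$ and $\Phi(v)=1$ for $v<0$. The Markov property, applied at one end and then at the other, gives
\begin{equation}\label{gamma}
\P(T_k>t)=\E\,\Phi\big(n(t-T'_k)\big)\qquad(k\ge2).
\end{equation}
For $k=1$ the left side is at most the right.

In this section $k$ depends on $n$, and $\theta=\theta_k$ converges as $n\to\infty$. Constants may depend on the limit. Put $R=\ln\coth\theta$, and note that $n\theta^2\ge2kR$. If $\theta\to0$, then $k=o(n)$ and $1/\theta=O(\sqrt n)$.

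\begin{lem}\label{tail}
For each $\ee\in(0,1)$ there is a $C$ such that for large $n$ and all $v\ge0$,
$$\P(T_k>\theta_{k+1}+v/n)\le e^{C/\theta-(1-\ee)v},\qquad\P(T'_k>\theta_{k+3}+v/n)\le e^{C/\theta-3v/2}.$$
\end{lem}

\noindent{\bf Proof:} Let $K=\lceil A/\theta\rceil$, where $A$ is a large constant. Let $x_0$ and $x_0'$ be at distance $k_0\ge1$, with $|k_0-k|\le2$. Let $S$ and $S'$ consist of $K$ neighbors of $x_0$ and of $x'_0$, respectively. If $\theta\to0$, require that the $2K$ directions be distinct coordinates in which $x_0$ and $x_0'$ agree. We claim that
\begin{equation}\label{star}
\P(T(S,S')>\theta_{k_0+1}+v/n)\le e^{-2v}\qquad(v\ge0).
\end{equation}

Let $t_*$ be the time at which the largest of the numbers $m(x+x',t)$ equals $\eta/K$. At time $\theta_{k_0+1}$ they are all at least $\tanh\theta_{k_0+1}\ge c\theta$, so $t_*\le\theta_{k_0+1}$ if $A$ is large. If $\lim\theta>0$, then $t_*=\theta+O(1/n)$. If $\theta\to0$, then
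$$\kappa(t_*)=k_0+2-\frac{\ln(K/\eta)}{\ln\coth t_*}\ge k_0+1-o(1),$$
so $t_*\ge c\theta$ by (\ref{thetas}). In both cases $\ell\to\infty$ and $\zeta\le\eta$, and $(S,S')$ is $D$-regular with $D$ bounded.

Let $\mu=\sum m(x+x',t_*)$, so that $\mu\ge c\eta K$. Proposition~\ref{main} gives $\Lambda(S,S';t_*)\ge c_1\mu$. By (\ref{crude}) and (\ref{basic}), $\Lambda(S,S';t_*-C_1/\lambda)\le c_1\mu/2$ for a suitable $C_1$. By convexity, the slope of $\Lambda$ beyond $t_*$ is at least
$$c\lambda\mu\ge c\,n\theta\eta K\ge c\,\eta An.$$
These constants do not depend on $A$. Choosing $A$ large makes the slope at least $2n$ and proves (\ref{star}).

Now condition on $e$ and $e'$, assuming that $\{\0,e\}$ and $\{y,y+e'\}$ are disjoint, since otherwise $T'_k=0$. Call a direction {\em permitted\/} if it lies outside $y\cup e\cup e'$; if $\lim\theta>0$, permit all directions. Realize Richardson's model with rate $1$ Poisson clocks on the directed edges, and start it from $\{\0,e\}$. Stop when $K$ permitted edges out of one of these two vertices have rung. Call this vertex $x_0$, and let $S$ be the set of heads of these edges.

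The stopping time $\sigma$ is dominated by a sum of $2K$ independent exponentials of rate $(2-o(1))n$. The time still needed to reach $\{y,y+e'\}$ is stochastically at most the passage time from $S$ in a fresh environment. Since passage times are symmetric, we may repeat the construction from $\{y,y+e'\}$, now also forbidding the directions of $S$. Thus $T'_k$ is stochastically at most $\sigma+\sigma'+T(S,S')$.

Each of $\E e^{3n\sigma/2}$ and $\E e^{3n\sigma'/2}$ is at most $C^K$, conditionally on the preceding stage. Since $k_0\le k+2$, the second assertion follows from (\ref{star}) and Markov's inequality.

For the first assertion, start from $\0$ and $y$ alone. Then $k_0=k$, and each stopping time is dominated by a sum of $K$ exponentials of rate $(1-o(1))n$. Use the exponent $(1-\ee)n$ in place of $3n/2$. $\Cox$

\subsection{The comparison}

\begin{thm}\label{cube}
There is an $n_0$ such that for all $n\ge n_0$, all $0\le k<n$ and all $t>0$,
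$$\P(T_{k+1}\le t)<\P(T_k\le t).$$
\end{thm}

\noindent{\bf Proof:} The case $k=0$ is trivial. If the theorem fails, there is a sequence of triples $(n,k,t)$ with $n\to\infty$, $1\le k<n$ and $\Lambda_{k+1}(t)\ge\Lambda_k(t)$. We may assume that $\theta=\theta_k$ converges and that one of the three cases below holds throughout. Take the two targets to be $y$ and $y+e_j$, where $|y|=k$ and $j\notin y$.

\medskip
{\em Case 1: $t\,m(k,t)\le\eta$.} Then $t\le\theta_n$, so $\tanh t\le1/\sqrt2$. If $\ell\to\infty$, Corollary~\ref{compare} gives a contradiction.

Otherwise we may assume that $k$ and $nt^2$ are bounded. Each of the $k!$ shortest routes to $y$ has a shortcut with conditional probability $O(t)$. Lemma~\ref{hazard} then gives $\Lambda_k(t)\ge t^k/2$, while $\Lambda_{k+1}(t)\le Ct^{k+1}$ by (\ref{crude}). Since $t\to0$, this too is a contradiction.

\medskip
{\em Case 2: $t\,m(k,t)>\eta$ and $\theta\to0$.} For fixed $0\le b<b'\le3$, we have $\theta_{k+b}\asymp\theta$ by (\ref{thetas}). Between the times $\theta_{k+b}$ and $\theta_{k+b'}$, the function $\ln m(k+b',\cdot)$ increases by an amount of order $R$, at a rate of order $n\theta$. Hence
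\begin{equation}\label{gaps}
n(\theta_{k+b'}-\theta_{k+b})\asymp R/\theta.
\end{equation}

At time $\theta_{k+3/4}$ we have $m(k,\cdot)\asymp\theta^{-3/4}$ and $\ell\to\infty$. So this time is smaller than $t$, and Proposition~\ref{main} applies at it, giving $\Lambda_k(t)\ge c\theta^{-3/4}$. Let $u=\theta_{k+3/2}$. By (\ref{crude}), $\Lambda_{k+1}(u)\le C\theta^{-1/2}$. It follows that $t>u$ for large $n$. Write $v=n(t-u)$.

With probability tending to $1$, the directions $e$ and $e'$ are distinct and lie outside $y+e_j$. Then all four distances involved in $T'_{k+1}$ are at least $k+1$. By (\ref{gamma}) and (\ref{crude}),
\begin{equation}\label{below}
\P(T_{k+1}>t)\ge\Phi(v)\,\P(T'_{k+1}>u)\ge\Phi(v)\exp(-C\theta^{-1/2}).
\end{equation}

In the other direction, put
$$Z=n(T'_k-\theta_{k+1})^+,\qquad a=n(u-\theta_{k+1}),\qquad a'=n(\theta_{k+3}-\theta_{k+1}).$$
By (\ref{gamma}),
$$\P(T_k>t)\le\E\,\Phi(v+a-Z)\le\Phi(v)(1+a)e^{-a}\,\E e^Z.$$
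Bound $\P(Z>z)$ by the first inequality of Lemma~\ref{tail} for $z\le6a'$, and by the second for $z>6a'$. This gives $\E e^Z\le\exp(C/\theta+6\ee a')$, where $C$ depends on $\ee$. By (\ref{gaps}) we may fix $\ee$ so that $6\ee a'\le a/2$. Then
$$\P(T_k>t)\le\Phi(v)\exp(C/\theta-cR/\theta).$$
Since $R\to\infty$, this is smaller than the bound (\ref{below}), a contradiction.

\medskip
{\em Case 3: $t\,m(k,t)>\eta$ and $\lim\theta>0$.} Now $k\asymp\lambda\asymp n$ near time $\theta$, and $v_n=n(t-\theta)$ is bounded below. Put
$$X_n=n(T'_k-\theta),\qquad Y_n=n(T'_{k+1}-\theta).$$
Their lower tails are tight by the first moment bound. By Lemma~\ref{tail} and (\ref{thetas}), their upper tails are at most $Ce^{-3v/2}$. Passing to a subsequence, assume that $X_n\to X$ and $Y_n\to Y$ in distribution, and that $v_n$ has a finite or infinite limit.

We claim that $Y$ stochastically dominates $X$. Fix a real $v$ and a large $A$, and put $s=A/n$ and $u=\theta+v/n-2s$. Let $S$ and $S_0$ be the infected sets at time $s$ in independent copies of the model, started from $\{\0,e\}$ and $\{\0,e'\}$. The Markov property at the two ends gives
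$$\P(X_n>v)=\E\,e^{-\Lambda(S,\,y+S_0;\,u)},\qquad\P(Y_n>v)=\E\,e^{-\Lambda(S,\,y+e_j+S_0;\,u)}.$$
Both sets are connected and have mean size at most $2e^A$. Their laws are invariant under permutations of the coordinates. So, with probability tending to $1$, they use disjoint sets of coordinates and neither uses $j$.

On this event the matrix for $(S,y+S_0)$ factorizes. Let $\nu_i=\coth u$ for $i\in y$ and $\nu_i=\tanh u$ otherwise. Let $\lambda=\sum\nu_i$ and $\phi(z)=e^{-\lambda s}\prod_{i\in z}\nu_i$. Since $\ln m(k,u)=\lambda(v/n-2s)+o(1)$,
\begin{equation}\label{factor}
m(z+y+z',u)=m(k,u)\prod_{i\in z}\nu_i\prod_{i\in z'}\nu_i\le C_v\,\phi(z)\phi(z')\qquad(z\in S,\ z'\in S_0),
\end{equation}
with $C_v$ independent of $A$. Given $e$, we have $\P(z\in S)\le m(z,s)+m(z+e,s)$. So for $1\le p\le2$,
$$\E\sum_{z\in S}\phi(z)^p\le Ce^{-p\lambda s}\prod_i(\cosh s+\nu_i^p\sinh s)\le C\exp\Big\{s\Big(\sum_i\nu_i^p-p\lambda\Big)+o(1)\Big\}.$$
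The function $\sum\nu_i^p-p\lambda$ vanishes at $p=1$ and has second derivative $O(n)$. Using $k\ln\coth\theta=n\ln\cosh\theta$, its derivative at $p=1$ is at most
$$k\coth u\ln\coth u-n\tanh u=n\big(\coth\theta\ln\cosh\theta-\tanh\theta+o(1)\big).$$
This is at most $-cn$, because $\ln\cosh\theta<\tanh^2\theta$ for $0<\theta\le1$.

Thus $\sum_{z\in S}\phi(z)$ has bounded mean, while for some $p>1$ the mean of $\max_{z\in S}\phi(z)^p$ is at most $Ce^{-cA}$. The same holds for $S_0$. Given $\delta>0$, (\ref{factor}) therefore lets us choose $A$ so that $\zeta\le\eta$ with probability at least $1-\delta$ for large $n$. Then choose $D$ so that both sets have at most $D/2$ points with probability at least $1-\delta$. On these events Corollary~\ref{compare} applies, whence
$$\P(Y_n>v)\ge\P(X_n>v)-2\delta-o(1).$$
This proves the claim.

The domination is strict. Choose $v_0<\inf v_n$ so negative that $m(k,\theta+v_0/n)\le\eta$ for large $n$. At time $\theta+v_0/n$, Proposition~\ref{main} and (\ref{crude}) show that $\Lambda_k$ is bounded away from $0$ and $\infty$. Corollary~\ref{compare} gives $\Lambda_{k+1}\le\frac89\Lambda_k$ there. By (\ref{gamma}), $\E\Phi(v_0-Y)>\E\Phi(v_0-X)$. So the distribution functions of $X$ and $Y$ differ on a subset of $(-\infty,v_0)$ of positive measure. Consequently
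\begin{equation}\label{strict}
\E\,\Phi(v-Y)>\E\,\Phi(v-X)\ \mbox{ for all }v\ge v_0,\qquad\mbox{and}\qquad\E e^Y>\E e^X.
\end{equation}

If $v_n\to v<\infty$, then (\ref{gamma}) and the first part of (\ref{strict}) give $\P(T_{k+1}>t)>\P(T_k>t)$ for large $n$.

If $v_n\to\infty$, then $\Phi(v_n-z)/\Phi(v_n)\to e^z$ locally uniformly, and this ratio is at most $\max(1,e^z)$. The tail bound $Ce^{-3v/2}$ supplies uniform integrability. So
$$\frac{\P(T_{k+1}>t)}{\P(T_k>t)}\to\frac{\E e^Y}{\E e^X}>1.$$
Either conclusion contradicts $\Lambda_{k+1}(t)\ge\Lambda_k(t)$, and the proof is complete. $\Cox$

\medskip
We expect that the restriction on $n$ can be dropped. By Theorem~\ref{false}, a proof would have to use more than the symmetry between the two halves of the cube.

\begin{conj}
Theorem~\ref{cube} holds with $n_0=1$.
\end{conj}

\section*{References}

\begin{description}
\item Alm, S. E. and Wierman, J. C. (1999). Inequalities for means of restricted first-passage times in percolation theory. {\em Combin. Probab. Comput.\/} {\bf 8} 307--315.
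\item van den Berg, J. (1983). A counterexample to a conjecture of J. M. Hammersley and D. J. A. Welsh concerning first-passage percolation. {\em Adv. in Appl. Probab.\/} {\bf 15} 465--467.
\item Fill, J. A. and Pemantle, R. (1993). Percolation, first-passage percolation and covering times for Richardson's model on the $n$-cube. {\em Ann. Appl. Probab.\/} {\bf 3} 593--629.
\item Gladkov, N., Pak, I. and Zimin, A. (2025). The bunkbed conjecture is false. {\em Proc. Natl. Acad. Sci. USA\/} {\bf 122}.
\item Gou\'er\'e, J.-B. (2014). Monotonicity in first-passage percolation. {\em ALEA\/} {\bf 11} 565--569.
\item Hammersley, J. M. and Welsh, D. J. A. (1965). First-passage percolation, subadditive processes, stochastic networks, and generalized renewal theory. In {\em Bernoulli, Bayes, Laplace Anniversary Volume\/} 61--110. Springer, New York.
\item Harris, T. E. (1960). A lower bound for the critical probability in a certain percolation process. {\em Proc. Cambridge Philos. Soc.\/} {\bf 56} 13--20.
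\item Hollom, L. (2025). The bunkbed conjecture is not robust to generalisation. {\em European J. Combin.\/} {\bf 128}.
\item Linusson, S. (2011). On percolation and the bunkbed conjecture. {\em Combin. Probab. Comput.\/} {\bf 20} 103--117.
\item Martinsson, A. (2016). Unoriented first-passage percolation on the $n$-cube. {\em Ann. Appl. Probab.\/} {\bf 26} 2597--2625.
\item Martinsson, A. (2018). First-passage percolation on Cartesian power graphs. {\em Ann. Probab.\/} {\bf 46} 1004--1041.
\item Pr\'ekopa, A. (1973). On logarithmic concave measures and functions. {\em Acta Sci. Math. (Szeged)\/} {\bf 34} 335--343.
\item Przyby\l owski, T. (2025). The acyclic directed bunkbed conjecture is false. Preprint.
\end{description}

\end{document}
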